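# The sharp $L^p$ range for the mixed problem on Lipschitz graph domains in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega=\{x_n>\phi\}\subset\mathbb R^n$, $n\ge2$, be a Lipschitz graph domain, with Dirichlet data prescribed where $x_1<0$ and Neumann data where $x_1>0$. If $|\partial_1\phi|\le\tan\beta$, we prove that the $L^p$ mixed problem for the Laplacian is uniquely solvable for $1<p<(2\pi+4\beta)/(\pi+4\beta)$. This range is sharp for every $n$ and $\beta$, and it always contains $(1,4/3]$. We also treat curved interfaces and bounded domains. In particular, we obtain the sharp range $1<p<2$ in $C^1$ domains with an arbitrary Lipschitz interface.

## 1. Introduction

### The problem

Write $x=(x_1,y,x_n)$ with $y\in\mathbb R^{n-2}$. A *graph configuration* consists of
$$\Omega=\{x_n>\phi(x_1,y)\},\quad D=\partial\Omega\cap\{x_1<\psi(y)\},\quad N=\partial\Omega\cap\{x_1>\psi(y)\},$$
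and the interface $\Lambda=\partial\Omega\setminus(D\cup N)$. Here $\phi$ and $\psi$ are Lipschitz, and $\psi$ is constant if $n=2$. We fix $\beta,\gamma\in[0,\pi/2)$ with
$$\|\partial_1\phi\|_\infty\le M=\tan\beta,\qquad \|\nabla\psi\|_\infty\le L=\tan\gamma .$$

A *bounded configuration* is a bounded Lipschitz domain whose boundary is connected and is a disjoint union $D\cup\Lambda\cup N$, with $D$ and $N$ nonempty and relatively open. Near each point of $\Lambda$ it must agree, after a rigid motion, with a graph configuration, which we call a *chart*.

Let $v^*(x)$ be the supremum of $|v|$ over $\Gamma(x)=\{z\in\Omega:|z-x|<a_0\operatorname{dist}(z,\partial\Omega)\}$, where $a_0$ is large and fixed. The mixed problem is
$$\Delta u=0\text{ in }\Omega,\quad u=f\text{ on }D,\quad \partial_\nu u=g\text{ on }N,\quad (\nabla u)^*\in L^p(\partial\Omega).\tag{MP$_p$}$$
Boundary values are nontangential limits almost everywhere. Put $\|f\|_{1,p}=\|\nabla_{\tan}f\|_{L^p(D)}$ in the graph case and $\|f\|_{1,p}=\|f\|_{W^{1,p}(D)}$ in the bounded case. We call (MP$_p$) *solvable* if it has exactly one solution whenever $\|f\|_{1,p}<\infty$ and $g\in L^p(N)$, and
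$$\|(\nabla u)^*\|_{L^p(\partial\Omega)}\le C\big(\|f\|_{1,p}+\|g\|_{L^p(N)}\big).\tag{1}$$

### Previous results

The problem was posed by Kenig [K, Problem 3.2.15]. Brown [B] and Sykes–Brown [SB] treated domains in which $D$ and $N$ meet at an angle less than $\pi$. Without that hypothesis, the following results are known.

- Lanzani, Capogna and Brown [LCB] proved solvability for planar graph domains with $M<1$ and $1<p<p_0(M)$. Their $p_0$ depends on a De Giorgi exponent.
- Ott–Brown [OB] and Taylor–Ott–Brown [TOB] proved solvability in bounded Lipschitz domains in all dimensions for $1<p<p_0$, with an unspecified $p_0>1$ depending on the domain. Rougher interfaces than ours are allowed in [TOB].
- Brown and Croyle [BC] obtained $1<p<n/(n-1)$ for $C^{1,1}$ domains with Lipschitz interface.
- Dong and Li [DL] obtained $1<p<(m+2)/(m+1)$ for sufficiently Reifenberg-flat Lipschitz domains whose interface is close to a Lipschitz graph in $m$ variables. For a general Lipschitz interface this is again $n/(n-1)$. Dong and Ulmer [DU] extend these results to variable coefficients.
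- For planar graph domains, Carro, Luque and Naibo use conformal maps to obtain an explicit range with a Lorentz endpoint [CLN1], and characterizations of weighted solvability [CLN2].

### New results

Put
$$p_\beta=\frac{2\pi+4\beta}{\pi+4\beta}\in\Big(\frac43,\,2\Big].$$

**Theorem 1.** *Let $n\ge2$. In every graph configuration with $\psi\equiv0$, (MP$_p$) is solvable for $1<p<p_\beta$. In particular it is solvable for $1<p\le4/3$, whatever the Lipschitz constant of $\phi$. For every $n$ and $\beta$, solvability fails at $p=p_\beta$ when $\phi=-M|x_1|$.*

The setting of [LCB] is $n=2$ and $\beta<\pi/4$, where $p_\beta>3/2$. Note that $p_\beta$ does not depend on $n$ or on $\nabla_y\phi$.

The positive part of Theorem 1 is a case of the next result. Put $K=L+\sqrt{1+L^2}$. For $0<s<1$, call a graph configuration *$s$-admissible* if at least one of the following holds:

- **(a)** $s<\pi/(\pi+2\beta)$ and $L\le L_0(\beta,s)$, where $L_0>0$ is fixed in Section 3;
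- **(b)** $s<\frac12-\frac\gamma\pi$;
- **(c)** $K\sinh\big(sM\sqrt{1+L^2}\big)<\cos(\pi s/2)$.

A bounded configuration is $s$-admissible if every point of $\Lambda$ has an $s$-admissible chart.

**Theorem 2.** *In an $s$-admissible configuration, (MP$_p$) is solvable for $1<p<2/(2-s)$.*

**Corollary 3.** *Consider a bounded configuration in $\mathbb R^n$, $n\ge 2$.*

1. *If the charts have $\psi\in C^1$ and $\|\nabla\phi\|_\infty\le\tan\beta$, then (MP$_p$) is solvable for $1<p<p_\beta$. Thus $\psi\in C^1$ always gives solvability for $1<p\le4/3$, and $4/3$ cannot be increased.*
2. *If $\partial\Omega$ is $C^1$ near $\Lambda$, then (MP$_p$) is solvable for $1<p<2$, for every Lipschitz interface. This range is sharp.*
3. *If the charts have $\|\nabla\psi\|_\infty\le\tan\gamma$, then (MP$_p$) is solvable for $1<p<4\pi/(3\pi+2\gamma)$, whatever the Lipschitz constant of $\Omega$.*

To my knowledge, these are the first explicit ranges for $n\ge3$ that require neither flatness of the boundary nor an angle condition. Part 2 raises the exponent $n/(n-1)$ of [BC] and [DL] to $2$. For planar graph domains, Theorem 1 may also be derivable from [CLN1, CLN2], and I claim no priority in that case. I do not know whether $(1,4/3]$ remains valid when both $\phi$ and $\psi$ are arbitrary Lipschitz functions.

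The main new step is a fractional Rellich inequality. We extend $\nabla u$ by zero and split it into a gradient and a divergence-free field. We translate the first part downwards and the second upwards. The two resulting correlations are values of one pairing across the wall $\{x_1=\psi(y)\}$, which we estimate with the optimal constant when the wall is flat.

Translation methods for mixed problems are due to Savaré [S]. The reduction to pure boundary problems on a Whitney decomposition of $\partial\Omega\setminus\Lambda$ follows [OB].

## 2. Standard tools

Write $\Omega(x,r)=\Omega\cap B(x,r)$, $\Delta(x,r)=\partial\Omega\cap B(x,r)$ and $\delta=\operatorname{dist}(\cdot,\Lambda)$. Unless stated otherwise, constants may depend on the configuration, $s$ and $p$. In the bounded case all radii are at most a fixed multiple of $\operatorname{diam}\Omega$.

Let $H^1_D$ consist of the functions in $H^1(\Omega)$ with zero trace on $D$. We call $u$ a *null solution* in an open set $O\subset\mathbb R^n$ if $\eta u\in H^1_D$ for all $\eta\in C_c^\infty(O)$, and $\int_\Omega\nabla u\cdot\nabla v=0$ for all $v\in H^1_D$ with compact support in $O$.

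We use the following classical facts.

**(T1) Poincaré and Sobolev inequalities.** There is $m>2$ such that $H^1$ embeds locally in $L^m$ and, for $x\in\Lambda$ and $v$ vanishing on $D$,
$$\operatorname*{avg}_{\Omega(x,R)}|v|\le CR\operatorname*{avg}_{\Omega(x,CR)}|\nabla v|,\qquad \Big(\operatorname*{avg}_{\Omega(x,R)}|v|^m\Big)^{1/m}\le CR\Big(\operatorname*{avg}_{\Omega(x,CR)}|\nabla v|^2\Big)^{1/2}.$$

**(T2) Caccioppoli and Moser estimates.** If $x\in\overline\Omega$ and $u$ is a null solution in $B(x,2R)$, then
$$\operatorname*{avg}_{\Omega(x,3R/2)}\big(u^2+R^2|\nabla u|^2\big)\le C\Big(\operatorname*{avg}_{\Omega(x,2R)}|u|\Big)^2 .$$

**(T3) Boundary limits.** If $u$ is harmonic and $(\nabla u)^*\in L^p$, then $u$ and $\nabla u$ have nontangential limits almost everywhere. Moreover $u\in W^{1,p}$ on bounded subsets of $\Omega$, and for $x\in\partial\Omega$,
$$\int_{\Omega(x,r)}|\nabla u|^p\le Cr\int_{\Delta(x,Cr)}\big((\nabla u)^*\big)^p .$$

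**(T4) The pure problems** [JK, V, DK, K]. Let $1<p\le2$. In a bounded Lipschitz domain with connected boundary, the Dirichlet problem with $W^{1,p}$ data and the Neumann problem with mean-zero $L^p$ data have solutions with $\|(\nabla u)^*\|_p\le C\|\text{data}\|$. The constant depends only on $p$ and the Lipschitz character. For data in $W^{1,2}$, respectively $L^2$, these are the variational solutions. The Dirichlet statement also holds in graph domains, with the norm $\|\nabla_{\tan}f\|_p$. In the plane the two problems are equivalent by conjugation; see also [BYC].

**(T5) Divergence equation and zero extension.** In a bounded Lipschitz domain, every mean-zero $G\in L^2$ is the divergence of a field in $H^1_0$ of norm at most $C\|G\|_2$ (Bogovskii; see [Ga, §III.3]). Extension by zero maps $H^1(\Omega)$ boundedly into $H^\sigma(\mathbb R^n)$ for $\sigma<1/2$ [Gr, §1.4.4].

## 3. A fractional Rellich inequality

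Let $\mathcal Gv=(\nabla v,v)$, so that $\mathcal G^*\mathcal G=1-\Delta$. In this section $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathbb R^n;\mathbb R^{n+1})$.

**Proposition 4.** *Consider an $s$-admissible graph configuration. Let $U\in H^1_D$ and $F\in H^{s/2}(\mathbb R^n;\mathbb R^{n+1})$ be real and have bounded supports, with $F=0$ outside $\Omega$. Suppose that*
$$\int_\Omega(\mathcal GU-F)\cdot\mathcal Gv=0\qquad\text{for all }v\in H^1_D.\tag{2}$$
*Then for all $r>0$,*
$$\int_{\Omega\cap\{\delta<r\}}|\nabla U|^2\le Cr^s\|F\|_{H^{s/2}}^2 .$$
*The constant is unchanged by translations and dilations of the configuration.*

### Step 1. Decomposition

Let $\widetilde U$ and $E$ be the extensions by zero of $U$ and $\mathcal GU$, and put $J=E-F$. The boundary conditions give two support properties:

- $\mathcal G^*J$ is supported in $\overline D$, by (2);
- $E-\mathcal G\widetilde U=(U\nu\,d\sigma,0)$ is supported in $\overline N$.

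The operator $P=\mathcal G(1-\Delta)^{-1}\mathcal G^*$ is the orthogonal projection onto $\mathcal GH^1(\mathbb R^n)$, and it commutes with translations. Define
$$X=PJ,\qquad Y=(I-P)E,\qquad b=\widetilde U-(1-\Delta)^{-1}\mathcal G^*E .$$
Then
$$E=X+Y+PF,\qquad \mathcal G^*Y=0,\qquad \mathcal Gb=Y\ \text{ in }\mathbb R^n\setminus\overline N.\tag{3}$$

Let $W=\{x\in\mathbb R^n:x_1<\psi(y)\}$, and let $\mathcal H$ be the space of complex solutions of $\Delta v=v$ in $H^1(W)$, with the $H^1(W)$ norm. By (3), $b|_W\in\mathcal H$.

For $v\in H^1(W)$, let $v^e$ be its even extension under the reflection $x_1\mapsto2\psi(y)-x_1$. This map preserves measure and its derivative has norm at most $K$. Hence
$$\|\mathcal Gv^e\|_{L^2(\mathbb R^n\setminus W)}\le K\|v\|_{H^1(W)}.\tag{4}$$

Define the linear functional
$$Q(v)=\int X\cdot\mathcal Gv^e=\int J\cdot\mathcal Gv^e .$$
Any other $H^1$ extension of $v$ gives the same value. Indeed, $\mathcal G^*J$ is supported in $\overline W$, and an $H^1$ function vanishing on $W$ is a limit of test functions supported outside $\overline W$.

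Let $\Pi=\operatorname{span}(e_1,e_n)$ and $\tau_hV=V(\cdot-h)$. If $h\in\Pi$ and $h_1\le0$, then $v^e(\cdot+h)$ extends $v(\cdot+h)|_W$. Therefore
$$Q\big(v(\cdot+h)\big)=\int\tau_hX\cdot\mathcal Gv^e=\int\tau_hJ\cdot\mathcal Gv^e.\tag{5}$$

### Step 2. Two translation identities

We claim that for $h\in\Pi$ with $h_1\le0$,
$$Q\big(b(\cdot+h)\big)=\begin{cases}-\langle\tau_hX,\,X+F\rangle&\text{if }h_n\le-M|h_1|,\\[2pt] \ \ \langle\tau_h(Y-F),\,Y\rangle&\text{if }h_n\ge M|h_1|.\end{cases}\tag{6}$$

Both sides are continuous in $h$, so we may assume that all inequalities on $h$ are strict. Let $J_t$ be the mollification of $\tau_hJ$ at a small scale $t$. Since $h_1<0$, we have $\mathcal G^*J_t\in C_c^\infty(W)$. By (5),
$$Q\big(b(\cdot+h)\big)=\lim_{t\to0}\int b\,\mathcal G^*J_t .$$

Suppose $h_n<-M|h_1|$. Then $\overline D+h$ is disjoint from $\overline\Omega$, so $\int\widetilde U\,\mathcal G^*J_t=0$ for small $t$. By the definition of $b$, the limit is
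$$-\langle\tau_hJ,PE\rangle=-\langle\tau_hX,J+F\rangle=-\langle\tau_hX,X+F\rangle .$$

Suppose $h_n>M|h_1|$. Then $\overline\Omega+h\subset\Omega$, so $J_t\in C_c^\infty(\Omega)$ for small $t$. By (3), the limit is
$$\langle\tau_hJ,Y\rangle=\langle\tau_h(E-F),Y\rangle=\langle\tau_h(Y-F),Y\rangle .$$
This proves (6).

### Step 3. Bounded fractional derivatives

Fix $\varepsilon>0$. No constant below depends on it. For $\operatorname{Re}z\ge0$ put
$$\Phi(z)=\Big(\frac z{1+\varepsilon z}\Big)^{s/2}=\varepsilon^{-s/2}\Big(1-\frac1{1+\varepsilon z}\Big)^{s/2}.$$
The binomial series of $(1-w)^{s/2}$ has summable coefficients, and each $(1+\varepsilon z)^{-j}$ is the Laplace transform of a probability measure. Hence $\Phi(z)=\int e^{-tz}d\mu(t)$ for a finite real measure $\mu$ on $[0,\infty)$. Since $z/(1+\varepsilon z)=(\varepsilon+1/z)^{-1}$,
$$|\arg\Phi(z)|\le\tfrac s2|\arg z|,\qquad \tfrac12\min(|z|,\varepsilon^{-1})\le|\Phi(z)|^{2/s}\le\min(|z|,\varepsilon^{-1}).\tag{7}$$

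The operator $T_h=\int\tau_{th}\,d\mu(t)$ is the bounded Fourier multiplier $\Phi(ik\cdot h)$. For real fields $V,V'$, Plancherel's theorem and (7) give $\|T_{-h}V\|=\|T_hV\|$ and
$$\langle T_h^2V,V\rangle\ge\cos(\pi s/2)\|T_hV\|^2,\qquad |\langle T_h^2V,V'\rangle|\le\|T_hV\|\,\|T_hV'\|.\tag{8}$$

For $h\in\Pi$ with $h_1\le0$, define a bounded operator on $\mathcal H$ by $R_hv=\int v(\cdot+th)\,d\mu(t)$.

Let $\theta$ be either $\beta$ or $\pi/2$, and set
$$h_\pm=-\cos\theta\,e_1\pm\sin\theta\,e_n,\qquad T_\pm=T_{h_\pm},\qquad R_\pm=R_{h_\pm}.$$
Apply (6) to $th_\pm$ and integrate against $\mu*\mu$. This gives
$$\langle T_-^2X,X\rangle=-Q(R_-^2b)-\langle T_-^2X,F\rangle,\qquad \langle T_+^2Y,Y\rangle=Q(R_+^2b)+\langle T_+^2F,Y\rangle.\tag{9}$$

Next we show that for every bounded operator $\Theta$ on $\mathcal H$,
$$|Q(R_-\Theta R_+b)|\le K\,\|\Theta\|\,\|T_-X\|\,\|T_+Y\|.\tag{10}$$
By (4) and (5),
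$$|Q(R_-v)|\le\sqrt{1+K^2}\,\|T_-X\|\,\|v\|_{\mathcal H}.$$
Put $w=R_+b$ and $Y'=T_{-h_+}Y$. By (3), $Y'=\mathcal Gw$ in $W$ and $\langle Y',\mathcal Gw^e\rangle=0$. Hence
$$\|w\|_{\mathcal H}^2=-\int_{\mathbb R^n\setminus W}Y'\cdot\mathcal Gw^e\le K\|Y'\|_{L^2(\mathbb R^n\setminus W)}\|w\|_{\mathcal H}.$$
It follows that $\|T_+Y\|^2=\|Y'\|^2\ge(1+K^{-2})\|w\|_{\mathcal H}^2$. Taking $v=\Theta w$ proves (10).

Suppose now that there is an operator $\Theta$ with
$$R_+^2-R_-^2=R_-\Theta R_+,\qquad \tfrac12K\|\Theta\|<\cos(\pi s/2).\tag{11}$$
Adding the identities (9) and using (8) and (10), we get
$$\big(\cos\tfrac{\pi s}2-\tfrac12K\|\Theta\|\big)\big(\|T_-X\|^2+\|T_+Y\|^2\big)\le\|T_-X\|\|T_-F\|+\|T_+Y\|\|T_+F\| .$$
All terms are finite, so
$$\|T_-X\|+\|T_+Y\|\le C\big(\|T_-F\|+\|T_+F\|\big).\tag{12}$$

### Step 4. Verification of (11)

Let $\xi$ be the frequency dual to $x_n$.

**Case (a) with $L=0$.** Take $\theta=\beta$. Here $K=1$, and we may assume $W=\{x_1<0\}$. Let $\omega$ be the frequency dual to $(y,x_n)$, and put $\kappa=\sqrt{1+|\omega|^2}$.

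Elements of $\mathcal H$ have partial Fourier transform $e^{\kappa x_1}v_0(\omega)$ and squared norm $\int\kappa|v_0|^2$. The operators $R_\pm$ multiply $v_0$ by
$$\Phi_\pm=\Phi(\kappa\cos\beta\mp i\xi\sin\beta).$$
These two numbers are complex conjugates. Since $\kappa\ge|\xi|$, (7) gives $|\arg\Phi_\pm|\le s\beta/2$. The multiplier $\Theta=\Phi_+/\Phi_--\Phi_-/\Phi_+$ therefore has modulus at most $2\sin(s\beta)$. Finally,
$$\sin(s\beta)<\cos(\pi s/2)\iff s<\frac{\pi}{\pi+2\beta}.$$

**Case (b).** Take $\theta=\pi/2$. Then $R_\pm$ are the multipliers $\Phi_\pm=\Phi(\mp i\xi)$ in the variable $x_n$. The same formula for $\Theta$ gives $\|\Theta\|\le2\sin(\pi s/2)$. Since $1/K=\tan(\pi/4-\gamma/2)$, condition (b) says exactly that $K\tan(\pi s/2)<1$.

**Case (c).** Take $\theta=\beta$ and apply the Fourier transform in $x_n$. For fixed $\xi$, put $\lambda=\sqrt{1+\xi^2}$. We obtain solutions of $\Delta v=\lambda^2v$ in $\{x_1<\psi(y)\}\subset\mathbb R^{n-1}$, with squared norm $\int(|\nabla v|^2+\lambda^2|v|^2)$.

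Let $e(t)$ be the squared norm of $v(\cdot-te_1)$. For almost every $t>0$, Green's formula and the inequality $2\lambda|v||\nabla v|\le|\nabla v|^2+\lambda^2|v|^2$ give
$$e(t)=\int_{\{x_1=\psi-t\}}\bar v\,\partial_\nu v\,d\sigma\le-\frac{\sqrt{1+L^2}}{2\lambda}\,e'(t).$$
Thus $v\mapsto v(\cdot-t\cos\beta\,e_1)$ has norm at most $e^{-ct}$, where $c=\lambda\cos\beta/\sqrt{1+L^2}$.

Consider the Banach algebra of Laplace transforms $\int_0^\infty e^{-tz}d\rho(t)$ on $\operatorname{Re}z\ge c$, with norm $\int e^{-ct}d|\rho|(t)$. It acts contractively and multiplicatively on these solutions by $v\mapsto\int v(\cdot-t\cos\beta\,e_1)\,d\rho(t)$. The operators $R_\pm$ correspond to $\Phi(z\mp i\xi\sin\beta)$. By Frullani's integral,
$$\ell(z):=\log\frac{\Phi(z-i\xi\sin\beta)}{\Phi(z+i\xi\sin\beta)}=-is\int_0^\infty e^{-tz}\,\frac{\sin(t\xi\sin\beta)}t\,(1-e^{-t/\varepsilon})\,dt .$$
The norm of $\ell$ is at most $s|\xi|\sin\beta/c\le sM\sqrt{1+L^2}$. Hence $\Theta=2\sinh\ell$ satisfies the identity in (11) and has norm at most $2\sinh(sM\sqrt{1+L^2})$, uniformly in $\xi$. By Plancherel's theorem and (c), (11) holds.

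So (12) holds in these three cases.

### Step 5. Case (a) with small $L$

Put
$$[V]^2=\int\min(|k_1|+|k_n|,\varepsilon^{-1})^s\,|\widehat V(k)|^2\,dk .$$

First let $L=0$, and keep $T_\pm,R_\pm$ for $\theta=\beta$. We have $|\kappa\cos\beta+i\xi\sin\beta|\ge|\xi|$. By (7), each of $R_{e_n}^2$ and $R_{-e_n}^2$ therefore has the form $R_-\Theta'R_+$ with $\|\Theta'\|\le2$. Use (9) with $\theta=\pi/2$ and (10) with $\theta=\beta$. For $V=X$ and for $V=Y$ we obtain
$$\cos(\pi s/2)\|T_{e_n}V\|^2\le2\|T_-X\|\|T_+Y\|+\|T_{e_n}V\|\|T_{e_n}F\| .$$
Each pair $\{h_\pm,e_n\}$ spans $\Pi$, so $[V]\le C(\|T_\pm V\|+\|T_{e_n}V\|)$ for either sign. Together with (3) and (12), this yields
$$[E]\le C_1[F],\tag{13}$$
where $C_1$ depends only on $\beta$ and $s$.

For general $\psi$, put $U'(x)=U(x+\psi(y)e_1)$ and $F_1(x)=F(x+\psi(y)e_1)$. This change of variables preserves measure, replaces $\psi$ by $0$, and preserves the bound $M$. Let $E'$ be the extension by zero of $\mathcal GU'$. Then
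$$E(x+\psi(y)e_1)=A(y)E'(x)$$
for a matrix $A(y)$ with $\|A-I\|\le L$. The function $U'$ satisfies (2) in the new configuration with
$$F'=(I-A^TA)E'+A^TF_1 .$$

The quantity $[V]^2$ is an integral over $y$ of squared translation-invariant norms on the planes $y=\text{const}$. So (13) gives
$$[E']\le C_1(2L+L^2)[E']+C_1(1+L)[F].$$
Define $L_0>0$ by $C_1(2L_0+L_0^2)=1/2$. Since $[E']<\infty$, we conclude that $[E]\le C[F]$ whenever $L\le L_0$.

### Step 6. Conclusion

Let $\varepsilon\to0$, using Step 5 in case (a), and (3) and (12) in cases (b) and (c). By Fatou's lemma, $E$ is a sum of at most three fields $V$, each satisfying
$$\int|k\cdot h|^s|\widehat V|^2\,dk\le C\|F\|^2_{H^{s/2}}$$
for some unit vector $h\in\Pi$.

The interface $\Lambda$ is a Lipschitz graph over the $y$ variables. Hence each line parallel to $h$ meets $\{\delta<r\}$ in a set of length at most $Cr$. On each such line apply Hölder's inequality and the embedding $\dot H^{s/2}(\mathbb R)\subset L^{2/(1-s)}(\mathbb R)$. Integrating over the lines gives
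$$\int_{\{\delta<r\}}|V|^2\le Cr^s\int|k\cdot h|^s|\widehat V|^2\,dk .$$
This proves Proposition 4. ∎

## 4. Decay near the interface

In Sections 4–6 the configuration, graph or bounded, is $s$-admissible, and $1<p<2/(2-s)$.

**Lemma 5.** *If $x\in\Lambda$, $u$ is a null solution in $B(x,2R)$, and $0<r\le R$, then*
$$\int_{\Omega(x,R)\cap\{\delta<r\}}|\nabla u|^2\le C\Big(\frac rR\Big)^sR^{n-2}\Big(\operatorname*{avg}_{\Omega(x,2R)}|u|\Big)^2 .$$

*Proof.* In the graph case, normalize $x=0$ and $R=1$. Take $\eta\in C_c^\infty(B(0,3/2))$ equal to $1$ on $B(0,1)$, and put $U=\eta u$. For $v\in H^1_D$,
$$\int_\Omega\mathcal GU\cdot\mathcal Gv=\int_\Omega (u\nabla\eta\cdot\nabla v+Gv),\qquad G=\eta u-\nabla u\cdot\nabla\eta .$$

Choose a Lipschitz domain $O$ of controlled size and character with $\Omega(0,2)\subset O\subset\Omega$, and a bump function $\chi\in C_c^\infty(O)$ of integral one. By (T5) there is a field $Z\in H^1_0(O)$ with
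$$-\operatorname{div}Z=G-\chi\textstyle\int G,\qquad\|Z\|_{H^1}\le C\|G\|_2 .$$
Then (2) holds with $F=1_\Omega\,(u\nabla\eta+Z,\ \chi\int G)$. By (T5) and (T2),
$$\|F\|_{H^{s/2}}\le C\|u\|_{H^1(\Omega(0,3/2))}\le C\|u\|_{L^1(\Omega(0,2))}.$$
Now apply Proposition 4.

In the bounded case, finitely many charts give the estimate for small $R$. For the remaining $R$, use (T2) if $r\ge cR$. If $r<cR$, cover the relevant part of $\Lambda$ by boundedly many small balls. ∎

## 5. Existence

By (T1), the functions in $H^1_{\rm loc}(\overline\Omega)$ that vanish on $D$ and have gradient in $L^2$ form a Hilbert space with norm $\|\nabla v\|_2$. Let $g$ be a bounded function on $N$ with bounded support, extended by zero to $\partial\Omega$. Let $Sg$ be the element of this space satisfying
$$\int_\Omega\nabla Sg\cdot\nabla v=\int_Ngv$$
for all $v$ in the space.

**Lemma 6.** *For $x\in\Lambda$ and $u=Sg$,*
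$$\operatorname*{avg}_{\Omega(x,R)}\big(R^{-1}|u|+|\nabla u|\big)\le CR^{1-n}\|g\|_1 .$$

*Proof.* We use the classical truncation argument for $L^1$ data, which goes back to Stampacchia. Normalize $R=1$ and $\|g\|_1=1$. Testing with the truncation of $u$ at height $t$ gives $\int_{\{|u|\le t\}}|\nabla u|^2\le t$. Applying (T1) to this truncation, we get
$$|\Omega(x,1)\cap\{|u|>t\}|\le Ct^{-m/2}.$$
With $t=\lambda^{4/(m+2)}$, it follows that
$$|\Omega(x,1)\cap\{|\nabla u|>\lambda\}|\le Ct^{-m/2}+t\lambda^{-2}\le C\lambda^{-2m/(m+2)}.$$
Both $m/2$ and $2m/(m+2)$ exceed $1$, so both distribution functions are integrable. ∎

The next lemma is the usual localization of (T4). Let $v_r^*$ be the maximal function over the truncated regions $\Gamma(x)\cap B(x,r)$.

**Lemma 7.** *There are $C_0$ and $c_0>0$ such that, if $u=Sg$, $x\in\partial\Omega\setminus\Lambda$ and $r\le c_0\delta(x)$, then*
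$$\int_{\Delta(x,r)}\big((\nabla u)_r^*\big)^p\le C\int_{\Delta(x,C_0r)}|g|^p+Cr^{n-1}\Big(\operatorname*{avg}_{\Omega(x,C_0r)}|\nabla u|\Big)^p .$$
*The boundary conditions hold nontangentially almost everywhere on $\Delta(x,r)$.*

*Proof.* Normalize $x=0$ and $r=1$. In local graph coordinates put
$$O_t=\{|x'|<t,\ 0<x_n-\phi(x')<t\}.$$
Fix $t_0$ so large that the relevant truncated regions lie in $O_{t_0/2}$, and fix $C_0$ with $O_{4t_0}\subset\Omega(0,C_0)$. If $c_0$ is small, the bottom of $O_{4t_0}$ lies in $D$ or in $N$.

In the Neumann case, solve the Neumann problem in $O_{4t_0}$ with data $g$ on the bottom and a compensating constant on the rest of the boundary. By (T3) and (T4), the solution $w$ satisfies
$$\|(\nabla w)^*\|_p+\|\nabla w\|_{L^1(O_{4t_0})}\le C\|g\|_{L^p(\Delta(0,C_0))}.$$
Subtracting $w$, we may assume in both cases that $u$ has zero data on the bottom. In the Neumann case we also subtract the mean of $u$.

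By (T2) and Poincaré's inequality,
$$\|u\|_{H^1(O_{2t_0})}\le C\|\nabla u\|_{L^1(O_{4t_0})}.$$
By Fubini's theorem there is $t\in(t_0,2t_0)$ for which the same quantity bounds $\|u\|_{W^{1,2}(\partial O_t)}$ in the Dirichlet case, and $\|\partial_\nu u\|_{L^2(\partial O_t)}$ in the Neumann case. Apply (T4) with exponent $2$ in $O_t$, and then Hölder's inequality. ∎

**Proposition 8.** $\|(\nabla Sg)^*\|_p\le C\|g\|_p$.

*Proof.* Put $u=Sg$. The letters $r,R$ now denote powers of two. In the bounded case we stop at the first power exceeding $\operatorname{diam}\Omega$. Let $\Lambda_r$ be a maximal $r$-separated subset of $\Lambda$. Define
$$A_r^p=r^{n-1}\sum_{z\in\Lambda_r}\Big(r^{-n}\int_{\Omega(z,4r)}|\nabla u|\Big)^p,$$
$$\bar g(w,R)=R^{1-n}\int_{\Delta(w,26R)}|g|,\qquad G_R^p=R^{n-1}\sum_{w\in\Lambda_R}\bar g(w,R)^p .$$
Put $\vartheta=\frac1p-\frac{2-s}2>0$. We prove the three estimates
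$$\|(\nabla u)^*\|_p^p\le C\|g\|_p^p+C\sum_rA_r^p,\tag{14}$$
$$A_r\le C\sum_{R\ge r}(r/R)^\vartheta G_R,\tag{15}$$
$$\sum_RG_R^p\le C\|g\|_p^p.\tag{16}$$
Young's inequality for sequences then proves the proposition.

*Proof of (14).* Take a Whitney covering of $\partial\Omega\setminus\Lambda$ by sets $\Delta(x_j,r_j)$ with $r_j=c\,\delta(x_j)$. Choose $c\le c_0$ with $C_0c\le1/2$, and choose the covering so that the sets $\Delta(x_j,C_0r_j)$ have bounded overlap.

If $r/2<\delta(x_j)\le r$, then $\Omega(x_j,C_0r_j)\subset\Omega(z,4r)$ for some $z\in\Lambda_r$. Each pair $(r,z)$ arises from boundedly many $j$. So Lemma 7 bounds the contribution of the truncated maximal functions by the right side of (14).

It remains to consider points $\zeta\in\Gamma(x)$ with $x\in\Delta(x_j,r_j)$ and $|\zeta-x|\ge r_j$. For these,
$$\operatorname{dist}(\zeta,\partial\Omega)\approx|\zeta-x|\approx\delta(\zeta).$$
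Choose $r$ with $r/2<\delta(\zeta)\le r$, and $z\in\Lambda_r$ with $|\zeta-z|\le2r$. Then $x\in\Delta(z,Cr)$, and the mean value property gives
$$|\nabla u(\zeta)|\le Cr^{-n}\int_{\Omega(z,4r)}|\nabla u| .$$
Take $p$-th powers, bound the supremum by the sum over all $(r,z)$ with $x\in\Delta(z,Cr)$, and integrate in $x$. This proves (14).

*Proof of (15).* Assign to each $w\in\Lambda_R$ a parent $w'\in\Lambda_{2R}$ with $|w-w'|\le2R$. Put
$$g_{R,w}=g\,1_{B(w',24R)\setminus B(w,12R)}.$$
A point $z\in\Lambda_r$ has ancestors $z_R\in\Lambda_R$ for $R\ge r$, with $z_r=z$ and $|z-z_R|\le2R$. The balls $B(z_R,12R)$ increase and exhaust $\partial\Omega$. Hence we have the finite decomposition
$$u=S\big(g1_{B(z,12r)}\big)+\sum_{R\ge r}Sg_{R,z_R}.$$
By Lemma 6, the first term contributes at most $CG_r$ to $A_r$.

Fix $R\ge r$ and $w\in\Lambda_R$. The function $v=Sg_{R,w}$ is a null solution in $B(w,12R)$. The sets $\Omega(z,4r)$ with $z_R=w$ have bounded overlap and lie in $\Omega(w,6R)\cap\{\delta<4r\}$. By Lemmas 5 and 6,
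$$\sum_{z:\,z_R=w}\Big(r^{-n}\int_{\Omega(z,4r)}|\nabla v|\Big)^2\le C(R/r)^{n-s}\,\bar g(w,R)^2 .$$
Since $\Lambda$ is a Lipschitz surface of dimension $n-2$, this sum has at most $C(R/r)^{n-2}$ terms. As $p<2$, Hölder's inequality gives
$$\begin{aligned}r^{n-1}\sum_{z:\,z_R=w}\Big(r^{-n}\int_{\Omega(z,4r)}|\nabla v|\Big)^p&\le Cr^{n-1}(R/r)^{(n-2)(1-p/2)+(n-s)p/2}\,\bar g(w,R)^p\\&=C(r/R)^{p\vartheta}R^{n-1}\bar g(w,R)^p .\end{aligned}$$
Sum over $w$ and apply Minkowski's inequality to the sum over $R$. This proves (15).

*Proof of (16).* The average of $(\delta/R)^{-1/2}$ over $\Delta(w,26R)$ is bounded. By Hölder's inequality,
$$R^{n-1}\bar g(w,R)^p\le C\int_{\Delta(w,26R)}|g|^p(\delta/R)^{(p-1)/2}.$$
Summing over $w$ and $R$, we get
$$\sum_RG_R^p\le C\int_N|g|^p\sum_{R>\delta/26}(\delta/R)^{(p-1)/2}\le C\|g\|_p^p .\qquad∎$$

Now let $g\in L^p(N)$, and approximate it by bounded functions $g_j$ of bounded support. By Proposition 8, (T3) and (T1), the functions $Sg_j$ converge in $W^{1,1}$ on bounded sets to a harmonic function $u$, and $(\nabla(u-Sg_j))^*\to0$ in $L^p$. The boundary conditions pass to the limit. Thus $u$ solves (MP$_p$) with $f=0$ and satisfies (1).

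For general $f$, extend $f$ to $\partial\Omega$ by reflection across $\Lambda$, using a partition of unity in the bounded case. Let $u_0$ solve the Dirichlet problem with this datum, by (T4). Add to $u_0$ the solution with zero Dirichlet data and Neumann data $g-\partial_\nu u_0$. This proves existence and (1).

## 6. Uniqueness

Let $u$ solve (MP$_p$) with $f=g=0$.

**Step 1: $u$ is a null solution away from $\Lambda$.** Fix $x\in\partial\Omega\setminus\Lambda$ and a small box $O$ at $x$, as in Lemma 7. The translates $u_t=u(\cdot+te_n)$ are smooth on $\overline O$ and converge to $u$ in $W^{1,p}(O)$ as $t\downarrow0$. By (T3) and dominated convergence, their data on the bottom tend to zero, in $W^{1,p}$ in the Dirichlet case and in $L^p$ in the Neumann case.

Cut off the Dirichlet data near $x$, or complete the Neumann data by a constant. Then (T4) provides harmonic functions $w_t\in H^1(O)$ with the same data as $u_t$ near $x$, and with $w_t\to0$ in $W^{1,p}(O)$. The functions $u_t-w_t$ are null solutions in a fixed ball about $x$ and are bounded in $L^1$. By (T2) they are bounded in $H^1$ near $x$. So their limit $u$ is a null solution near $x$.

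**Step 2: $\Lambda$ is removable.** For every ball $B$, (T3) gives $\int_{\Omega\cap B\cap\{\delta<2\varepsilon\}}|\nabla u|^p=O(\varepsilon)$. The domain of integration has measure $O(\varepsilon^2)$. By Hölder's inequality,
$$\varepsilon^{-1}\int_{\Omega\cap B\cap\{\delta<2\varepsilon\}}|\nabla u|=O(\varepsilon^{1-1/p})\to0.\tag{17}$$

Let $\zeta_\varepsilon=\min(1,(\delta/\varepsilon-1)_+)$, and let $0\le\eta\in C_c^\infty(\mathbb R^n)$. Let $\Psi$ be bounded, Lipschitz and nondecreasing, with $\Psi(0)=0$. By Step 1 we may test with $\Psi(u)\eta^2\zeta_\varepsilon$. Letting $\varepsilon\to0$ and using (17), we obtain
$$\int_\Omega\Psi'(u)|\nabla u|^2\eta^2\le2\int_\Omega|\Psi(u)|\,|\nabla u|\,|\nabla\eta|\,\eta.\tag{18}$$

For $p\le a\le2$ and $j\ge1$, put
$$w(t)=(1+|t|)^{p-2}\min(1+|t|,j)^{a-p}.$$
By truncation, (18) also holds for $\Psi(t)=tw(t)$. Its right side is finite, because $|\Psi(t)|\le C_j(1+|t|)^{p-1}$ and $u\in W^{1,p}_{\rm loc}(\overline\Omega)$. Also $\Psi'\ge(p-1)w$. Apply the Cauchy–Schwarz inequality, absorb, and let $j\to\infty$. This gives
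$$\int_\Omega(1+|u|)^{a-2}|\nabla u|^2\eta^2\le C\int_\Omega(1+|u|)^a|\nabla\eta|^2 .$$

By the Sobolev embedding, $u\in L^a_{\rm loc}(\overline\Omega)$ therefore implies $u\in L^{am/2}_{\rm loc}(\overline\Omega)$. Starting from $a=p$, we reach $a=2$ in finitely many steps. Hence $u\in H^1_{\rm loc}(\overline\Omega)$.

For bounded $v\in H^1_D$ of bounded support, test with $v\zeta_\varepsilon$ and use (17) to get $\int\nabla u\cdot\nabla v=0$. Truncation removes the assumption that $v$ is bounded. So $u$ is a null solution in $\mathbb R^n$.

**Step 3: $u=0$.** If $\Omega$ is bounded, test with $u$. In the graph case, fix $x\in\Lambda$ and $r>0$. For $R\ge r$, Lemma 5, (T1) and (T3) give
$$\int_{\Omega(x,r)}|\nabla u|^2\le Cr^sR^{n-s}\Big(\operatorname*{avg}_{\Omega(x,CR)}|\nabla u|\Big)^2\le Cr^sR^{\,n-s-2(n-1)/p}\,\|(\nabla u)^*\|_p^2 .$$
Since $2/p>2-s$, the exponent of $R$ is strictly less than $(n-2)(s-1)\le0$. Letting $R\to\infty$ shows that $u$ is constant, and hence zero.

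This completes the proof of Theorem 2. ∎

## 7. Proofs of Theorem 1 and Corollary 3

**Proof of Theorem 1.** If $\psi\equiv0$, condition (a) holds for every $s<\pi/(\pi+2\beta)$. As $s$ increases to this value, $2/(2-s)$ increases to $p_\beta$. So Theorem 2 gives solvability for $1<p<p_\beta$.

For sharpness, let $\phi=-M|x_1|$. Use polar coordinates $(\rho,\theta)$ in the $(x_1,x_n)$ plane, with $N=\{\theta=0\}$ and $D=\{\theta=\theta_0\}$, where $\theta_0=\pi+2\beta$. Put $\alpha=\pi/(2\theta_0)$ and $p=p_\beta$, so that $p=1/(1-\alpha)$.

Fix a smooth compactly supported cutoff $\chi=\chi_1(\rho)\chi_2(y)$ with each factor equal to $1$ near $0$. For $\alpha<a<1$ put
$$w_a=\chi\,\rho^a\cos(a\theta).$$
The functions $1_\Omega\Delta w_a$ are uniformly bounded and supported in a fixed ball. Their Newtonian potentials $V_a$, with $\Delta V_a=1_\Omega\Delta w_a$, are therefore $C^1$ and satisfy $|\nabla V_a|\le C(1+|x|)^{1-n}$. The function $u_a=w_a-V_a$ is harmonic in $\Omega$, and $(\nabla u_a)^*\in L^p$.

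We have $\int_0^1\rho^{(a-1)p}d\rho=1/(p(a-\alpha))$. Hence
$$\|(\nabla u_a)^*\|_p\ge c(a-\alpha)^{-1/p}-C\to\infty\qquad\text{as }a\downarrow\alpha .$$
On the other hand, $\partial_\nu w_a=0$ on $N$, while $w_a=\chi\rho^a\cos(a\theta_0)$ on $D$ and $|\cos(a\theta_0)|\le\theta_0(a-\alpha)$. So the mixed data of $u_a$ have norm at most $C+C(a-\alpha)^{1-1/p}$, which stays bounded. Thus uniqueness and (1) cannot both hold at $p=p_\beta$. ∎

**Proof of Corollary 3.** A chart can be restricted to a small cube and then extended with the same bounds on the derivatives. To do so, compose $\phi$ and $\psi$ with the nearest-point projections onto the corresponding cubes. Only local bounds therefore matter.

*Part 1.* At a point of $\Lambda$, rotate the variables $(x_1,y)$ so that $\nabla\psi=0$ there. This preserves the bound $|\nabla\phi|\le\tan\beta$. Given $s<\pi/(\pi+2\beta)$, a small enough chart has $L\le L_0(\beta,s)$. So (a) holds and Theorem 2 applies.

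*Part 2.* In a chart at a point of $\Lambda$, the function $\phi$ is $C^1$ near that point. Rotate the $(x_1,x_n)$ plane so that $\partial_1\phi=0$ there. The interface is still a Lipschitz graph over $y$, and it still separates $D$ from $N$ in each slice $y=\text{const}$. We thus obtain a new chart. Shrinking it makes $M$ arbitrarily small while $L$ stays fixed. So (c) holds for any given $s<1$.

*Part 3.* Use (b), and note that $s=\frac12-\frac\gamma\pi$ gives $2/(2-s)=4\pi/(3\pi+2\gamma)$.

*Sharpness.* If $\chi$ has small support, the functions $u_a$ disprove solvability at $p_\beta$ in any bounded configuration that agrees with the wedge near the origin. Taking $\beta=0$ and a smooth domain shows that Part 2 is sharp.

For Part 1, intersect the wedge with $B(0,1)$ and let $D=\partial\Omega\cap\{x_1<0\}$. This domain is star-shaped with respect to a small ball centred at $e_n/2$. At each point of $\Lambda$, choose the vertical axis pointing towards $e_n/2$. This gives a chart with $\psi\equiv0$. Since $p_\beta$ takes every value in $(4/3,2]$, the number $4/3$ cannot be increased. ∎
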